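\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\cE}{\mathcal E}
\newcommand{\bF}{\bar F}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Quenched localisation for one-dimensional\\ Mott variable-range hopping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the number of sites on which the running supremum of the one-dimensional Mott random walk localises in almost every environment. For arbitrary i.i.d.\ gaps and conductances given by any convex energy cost, it is the least $N$ for which an explicit series converges; if there is no such $N$, no finite number of sites suffices. In the extremal regime this gives $N=2+\lfloor 1/(\alpha-1)\rfloor$, as conjectured by Croydon, Fukushima and Junk. We also approximate the quenched joint law of the walk and its extrema, in total variation, using a Markov chain with at most $N$ states. In the extremal regime, we further identify all limiting mass profiles of the supremum and give an almost-sure, quantitative form of the scaling limit under a weak drift.
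\end{abstract}

\section{Introduction}

Mott variable-range hopping models electron transport in a strongly disordered medium by a random walk on a random point set, with jump rates that decay rapidly with distance. On the line, the walk is obstructed by large gaps between the points. Caputo and Faggionato \cite{CF} determined when it is nevertheless diffusive. Croydon, Fukushima and Junk found its scaling limits in a polynomially subdiffusive regime \cite{CFJ1} and in an extremal regime \cite{CFJ}. In the latter, the running supremum at a given large time sits, with high annealed probability, at a single barrier determined by the environment. For a fixed environment this must fail at exceptional times, and \cite[Conjecture 1.7]{CFJ} predicts how many sites are then needed. In this article we prove that conjecture, as a special case of a criterion that requires no assumption on the law of the gaps.

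The model is as follows. Let $(\xi_y)_{y\in\Z}$ be i.i.d.\ with values in $(0,\infty)$ under a probability measure $\bP$, and define $\omega=(\omega_y)_{y\in\Z}$ by $\omega_0=0$ and $\omega_{y+1}-\omega_y=\xi_y$. Let $\phi:[0,\infty)\to[0,\infty)$ be convex and strictly increasing, with $\phi(0)=0$. Set $c(x,x):=0$ and
\[
c(x,y):=e^{-\phi(|\omega_x-\omega_y|)}\quad(x\neq y),\qquad \mu(x):=\sum_{y\in\Z}c(x,y).
\]
Under the quenched law $P_\omega$, the process $X$ is the Markov chain on $\Z$ that starts from $0$ and jumps from $x$ to $y$ at rate $c(x,y)/\mu(x)$. Thus $X$ records the label of the Mott random walk $(\omega_{X_t})_{t\geq0}$. We write $\overline X_t:=\sup_{s\le t}X_s$ and $\underline X_t:=\inf_{s\le t}X_s$. By the \emph{extremal regime} we mean the setting of \cite{CFJ}, in which $\xi_0$ is exponential with mean one and $\phi(x)=x^\alpha$ with $\alpha>1$.

The nearest-neighbour resistances $r_y:=c(y,y+1)^{-1}=e^{\phi(\xi_y)}$ are i.i.d., and can have any law on $(1,\infty)$. Let $\bF(u):=\bP(r_0>u)$ and, for $j\geq0$,
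\[
d_j:=\bP\left(r_0\le e^{j+1}\mid r_0>e^j\right),
\]
with $d_j:=1$ if $\bF(e^j)=0$. Define
\begin{equation}\label{Ndef}
N:=\inf\Big\{m\in\{1,2,\dots\}:\ \sum_{j\geq0}d_j^{\,m}<\infty\Big\}.
\end{equation}
Since $\prod_j(1-d_j)=0$, we have $2\le N\le\infty$. Our first result identifies $N$ as the number of localisation sites.

\begin{theorem}\label{thm:main}
(a) If $N<\infty$, there is an environment-measurable process $(\Gamma_t)_{t\geq0}$ with $\Gamma_t\subseteq\Z$ and $|\Gamma_t|=N$ such that
\[
\lim_{t\to\infty}P_\omega\left(\overline X_t\in\Gamma_t\right)=1,\qquad\bP\text{-a.s.}
\]
(b) For every positive integer $m<N$,
\[
\liminf_{t\to\infty}\ \sup_{|\Gamma|\le m}P_\omega\left(\overline X_t\in\Gamma\right)<1,\qquad\bP\text{-a.s.}
\]
(c) Both statements hold for the pair $(\underline X_t,\overline X_t)$ and subsets of $\Z^2$, with $N$ replaced by $\lfloor (N+1)^2/4\rfloor$.
\end{theorem}

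In the extremal regime, $\bF(e^j)=\exp(-j^{1/\alpha})$, so $d_j\sim\alpha^{-1}j^{1/\alpha-1}$. The series in \eqref{Ndef} then converges precisely when $m>\alpha/(\alpha-1)$, which gives the following.

\begin{corollary}[{\cite[Conjecture 1.7]{CFJ}}]\label{cor:conj}
In the extremal regime, the running supremum almost surely localises on $2+\lfloor\frac1{\alpha-1}\rfloor$ environment-measurable sites, and on no smaller number.
\end{corollary}

Theorem \ref{thm:main}(a) follows from a description of the whole quenched law. Suppose that a finite interval $J\ni0$ of $\Z$ is divided into consecutive intervals $I_1,\dots,I_m$, which we call \emph{cells}. Write $c(A,B):=\sum_{x\in A,y\in B}c(x,y)$. Let $Y$ be the Markov chain on $\{1,\dots,m\}$ that starts from the index of the cell containing $0$ and jumps from $k$ to $l\ne k$ at rate $c(I_k,I_l)/\mu(I_k)$. Set
\begin{equation}\label{Zdef}
Z_t:=\left(\min I_{\underline Y_t},\ U_t,\ \max I_{\overline Y_t}\right),
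\end{equation}
where, given $Y$, the law of $U_t$ is the normalised restriction of $\mu$ to $I_{Y_t}$. Below, $\dTV$ is the total variation distance between quenched laws.

\begin{theorem}\label{thm:chain}
Suppose $N<\infty$. For each $t>0$ there is an environment-measurable choice of $J$ and of at most $N$ cells such that
\[
\lim_{t\to\infty}\dTV\left((\underline X_t,X_t,\overline X_t),\,Z_t\right)=0,\qquad\bP\text{-a.s.}
\]
\end{theorem}

The two remaining results concern the extremal regime. The first shows that the mass of $\overline X_t$ is shared between its $N$ sites in every possible way.

\begin{theorem}\label{thm:profile}
In the extremal regime, the following holds $\bP$-a.s. For every probability vector $(\pi_1,\dots,\pi_N)$ there are times $t_k\to\infty$ and sites $x_{k,1}<\dots<x_{k,N}$ such that $P_\omega(\overline X_{t_k}=x_{k,i})\to\pi_i$ for each $i$. In particular, the lower limit in Theorem \ref{thm:main}(b) equals $m/N$.
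\end{theorem}

For the second, we add the weak drift of \cite{CFJ}. Given $\lambda\in\R$, let $P^{(n)}_\omega$ be the law of the walk defined as above from the conductances
\[
c^{(n)}(x,y):=c(x,y)\,e^{\lambda(\omega_x+\omega_y)/n}.
\]
Let $L(u):=1/\bF(u)=\exp(\log^{1/\alpha}u)$. The first barriers above a level $w$, and the interval that they enclose, are
\begin{equation}\label{bdef}
\begin{gathered}
b^+(w):=\min\{y\ge0:r_y>w\},\qquad b^-(w):=\max\{y<0:r_y>w\},\\
J(w):=\{b^-(w)+1,\dots,b^+(w)\}.
\end{gathered}
\end{equation}

\begin{theorem}\label{thm:drift}
Consider the extremal regime, and fix $\lambda\in\R$ and $T>1$.

\noindent(a) Let $0<\beta<\alpha-1-\alpha/N$ and $\Delta:=(\log n)^\beta$. For $s\in[1/T,T]$, put $u:=L^{-1}(ns)$, $t:=nu$ and $j:=\lceil\log u+\Delta\rceil$. Divide $J(e^j)$ into cells by cutting every edge $\{y,y+1\}$ with $r_y>ue^{-\Delta}$, and define $Z_t$ using $c^{(n)}$. Then $\bP$-a.s., for all large $n$ and all $s\in[1/T,T]$, there are at most $N$ cells and, under $P_\omega^{(n)}$,
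\[
\dTV\left((\underline X_t,X_t,\overline X_t),\,Z_t\right)\le e^{-\Delta/2}.
\]
(b) Let $0<\zeta<\alpha-1$ and $\delta_n:=(\log n)^{-\zeta}$. Then $\bP$-a.s., as $n\to\infty$,
\[
P^{(n)}_\omega\Big(b^+\big(L^{-1}(ns-n\delta_n)\big)\le\overline X_{nL^{-1}(ns)}\le b^+\big(L^{-1}(ns+n\delta_n)\big)\text{ for all }s\in[1/T,T]\Big)\to1.
\]
The same holds for $\underline X$, with $b^-+1$ in place of $b^+$ and the inequalities reversed.
\end{theorem}

The range of $\beta$ is non-empty because $N>\alpha/(\alpha-1)$. The function $s\mapsto n^{-1}\omega_{b^+(L^{-1}(ns))}$ is the process $m_{n,+}^{-1}$ of \cite{CFJ}. Part (b) therefore replaces the convergence in annealed probability of \cite[Theorem 1.1(b)]{CFJ} by an almost-sure quenched statement with a rate. Part (a) with $\lambda=0$ makes the sets in Corollary \ref{cor:conj} explicit: they consist of the right endpoints of the cells.

We next describe the proofs and their relation to earlier work. Roughly, $d_j^m$ is the probability that the walk meets $m$ barriers of size about $e^j$ before it meets a larger one. So at most $N-1$ barriers are eventually comparable, and one further site is needed for the next larger barrier. The series \eqref{Ndef} is the one found by Pruitt \cite{Pruitt} for the almost-sure ratio of an i.i.d.\ sum to its largest term. The closest result for a random walk is that of Croydon and Muirhead \cite{CM}, which inspired the conjecture. They proved $N$-site localisation for the Bouchaud trap model on the half-line, and showed that the mass of the most favoured site has lower limit $1/N$. They assumed second-order slow variation, and excluded boundary cases in which logarithmic factors affect the series. Results in distribution on the supremum of walks blocked by regularly varying resistances can be found in \cite{CKS}.

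In our setting, the time taken to cross a barrier also depends on the volume available on both sides of the origin, and on the long edges that bypass the barrier. Bounding these effects almost surely would cost logarithmic factors. Instead, we estimate them jointly with a trimmed sum of resistances in one fractional moment (Proposition \ref{prop:moment}). This is enough because of a deterministic bound on the effect of shorting each cell to a point (Proposition \ref{prop:short}), which involves only the total resistance inside the cells. Reduction to a chain on wells, with rates given by conductances divided by masses, is familiar from metastability \cite{Landim}. Passing from resistances to resolvents and then to semigroups is the strategy of \cite{Croydon}, made quantitative under volume regularity assumptions in \cite{Oishi}. For Theorem \ref{thm:main}(b), we find exceptional scales with many resistive blocks, and use Moser's logarithmic estimate \cite{Moser} to show that each block holds the supremum with probability bounded below.

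\begin{rem}
(a) For exponential gaps, $N-1$ is the least $m$ such that $\int_1^\infty\phi'(x)^{-m}dx<\infty$. For example, let $\phi(x)=x^2\log^\beta(e+x)$ with $\beta\geq0$. Then $N=2$ if $\beta>1$, and $N=3$ otherwise.

\noindent(b) The proofs of Theorems \ref{thm:main} and \ref{thm:chain} use $\phi$ only through \eqref{product} below. They therefore also apply to the nearest-neighbour walk among i.i.d.\ conductances in $(0,1)$.

\noindent(c) We do not treat a fixed non-zero drift, and for $\lambda\neq0$ we prove only the upper bound on the number of sites.
\end{rem}

Section \ref{sec:env} contains the estimates on the environment, Section \ref{sec:rw} gives two deterministic estimates for the walk, and the theorems are proved in Section \ref{sec:proof}. Constants $C,c_0\in(0,\infty)$ may change from line to line. In almost-sure statements they may depend on $\omega$, but they never depend on the scale parameters $j,n,u,t$. We use standard facts about electrical networks, for which see \cite[Chapter 2]{LP}.

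\section{Almost-sure structure of the environment}\label{sec:env}

After comparing the network with its nearest-neighbour part in Subsection \ref{21}, we show in Subsection \ref{22} that eventually at most $N-1$ barriers compete. In Subsection \ref{23} we show that any number of barriers below $N$ compete infinitely often.

\subsection{Comparison with the nearest-neighbour network}\label{21}

We refer to $\{y,y+1\}$ as the edge $y$, and write $\nabla f(y):=f(y+1)-f(y)$. The \emph{inner edges} of an interval $I\subseteq\Z$ are those edges $y$ with both ends in $I$, and $R(I)$ is the sum of their resistances. The energy of a function is $\cE(f):=\sum_{x<z}c(x,z)(f(x)-f(z))^2$.

Since $\phi$ is superadditive,
\begin{equation}\label{product}
c(x,z)\le\prod_{x\le l<z}r_l^{-1},\qquad x<z.
\end{equation}
To measure the effect of the long edges passing over $y$, define
\[
\Lambda_y:=\sum_{x\le y<z}(z-x)\prod_{x\le l<z,\ l\ne y}r_l^{-1}\ \geq 1.
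\]
This variable does not depend on $r_y$. By \eqref{product} and the Cauchy--Schwarz inequality,
\begin{equation}\label{cut}
\sum_{x\le y<z}c(x,z)\le\frac{\Lambda_y}{r_y},\qquad \cE(f)\le\sum_y\frac{\Lambda_y}{r_y}(\nabla f(y))^2.
\end{equation}
Suppose that, under some conditional law, the $r_l$ are independent, and that $r_l^{-1}$ has mean at most $\bar q<1$ for all but $k_0$ indices $l$. Then the conditional mean of $\Lambda_y$ is at most
\begin{equation}\label{Lmean}
\sum_{k\geq1}k^2\min\{1,\bar q^{\,k-1-k_0}\}<\infty .
\end{equation}
In particular $\bE\Lambda_0<\infty$. As $r_x^{-1}\le\mu(x)\le\Lambda_{x-1}+\Lambda_x$, the ergodic sequence $(\mu(x))_{x\in\Z}$ has mean $\bar\mu\in(0,\infty)$. Hence, almost surely,
\begin{equation}\label{volume}
C^{-1}|I|\le\mu(I)\le C|I|\qquad\text{for all finite intervals }I\ni0.
\end{equation}

\subsection{The number of competing barriers}\label{22}

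In this subsection $N<\infty$, so that $d_j\to0$ and $\bF>0$. Recalling \eqref{bdef}, write $b_j^\pm:=b^\pm(e^j)$, $J_j:=J(e^j)$ and $\ell_j:=|J_j|$. Let $\rho_j$ be the sum of the resistances of the inner edges of $J_j$ after the $N-1$ largest have been removed; it is zero if there are fewer than $N$ such edges. Put $\|y\|:=\max\{|y|,|y+1|\}$, and note that $1\le\|y\|\le\ell_j$ for $b_j^-\le y\le b_j^+$. All the irregularities of $J_j$ that concern us are controlled by
\[
H_j:=\max\Big\{\Lambda_{b_j^-},\ \Lambda_{b_j^+},\ \max_{b_j^-<y<b_j^+}\Lambda_y\,\frac{\ell_j}{\|y\|}\,\frac{r_y}{e^j}\Big\}\geq1.
\]
Finally, for $\theta\in(0,1]$, let
\[
\eps_j(\theta):=\bF(e^j)^{-1}\,\bE\left[(e^{-j}r_0)^\theta;\ r_0\le e^j\right].
\]

\begin{proposition}\label{prop:moment}
Almost surely, $e^{-j}\rho_jH_j^4\to0$ and, for all large $j$,
\begin{equation}\label{crude}
R(J_j)\le Ne^j,\qquad\Lambda_{b_j^\pm}\le j^2.
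\end{equation}
Moreover, there is a deterministic $C$ such that, for all large $j$ and all $\theta\in(0,1]$,
\begin{equation}\label{plain}
\bE\left[(e^{-j}\rho_j)^{N\theta}\right]\le C\eps_j(\theta)^N.
\end{equation}
\end{proposition}

\begin{proof}
For an inner edge $y$ of $J_j$, let $s_y:=(e^{-j}r_y)^\theta\le1$. By subadditivity of $x\mapsto x^\theta$, the sum of the $s_y$ with any $N-1$ or fewer terms omitted is at least $(e^{-j}\rho_j)^\theta$. Summing over one index at a time, we obtain
\begin{equation}\label{distinct}
(e^{-j}\rho_j)^{N\theta}\le S:=\sum_{y_1,\dots,y_N\text{ distinct inner edges}}s_{y_1}\cdots s_{y_N}.
\end{equation}
Condition on $b_j^\pm$. The resistances remain independent. The inner ones are conditioned to be at most $e^j$, those at $b_j^\pm$ are conditioned to exceed $e^j$, and the others are unaffected. For large $j$, each $s_y$ has conditional mean $v\le2\bF(e^j)\eps_j(\theta)$. Also, $\ell_j+1$ is a sum of two geometric variables of mean $1/\bF(e^j)$, so $\bE\ell_j^k\le C_k\bF(e^j)^{-k}$ for each $k$. Since $\bE[S\mid b_j^\pm]\le(\ell_jv)^N$, this proves \eqref{plain}.

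For large $j$, the conditional means of all the $r_l^{-1}$ are bounded away from one. By \eqref{Lmean}, every $\Lambda_y$ thus has conditional mean at most $C$, even if we condition further on $N+1$ of the inner resistances. The second bound in \eqref{crude} follows by Markov's inequality and the Borel--Cantelli lemma.

Now take $\theta=1/(8N)$. Then $(e^{-j}\rho_jH_j^4)^{N\theta}\le SH_j^{1/2}$, and
\[
H_j^{1/2}\le\Lambda_{b_j^-}+\Lambda_{b_j^+}+\sum_{y\text{ inner}}\Lambda_y\Big(\frac{\ell_j}{\|y\|}\Big)^{1/2}s_y,\qquad\sum_{y\text{ inner}}\Big(\frac{\ell_j}{\|y\|}\Big)^{1/2}\le4\ell_j.
\]
Multiply the first of these bounds by $S$ and take conditional expectations. The two boundary terms contribute at most $C(\ell_jv)^N$. So do the terms with $y\in\{y_1,\dots,y_N\}$, in which we bound the extra factor $s_y$ by one. The remaining terms contribute at most $C(\ell_jv)^{N+1}$. Hence
\begin{equation}\label{joint}
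\bE\left[(e^{-j}\rho_jH_j^4)^{N\theta}\right]\le C\left(\eps_j(\theta)^N+\eps_j(\theta)^{N+1}\right).
\end{equation}
Splitting according to the value of $\lceil\log r_0\rceil$, and using $d_k<1$ and $d_k\to0$, we find
\[
\eps_j(\theta)\le\sum_{i=0}^{j-1}e^{-\theta(j-i-1)}d_i\prod_{k=i}^{j-1}(1-d_k)^{-1}\le C\sum_{i=0}^{j-1}e^{-\theta(j-i)/2}d_i.
\]
By Young's convolution inequality and \eqref{Ndef}, $\sum_j\eps_j(\theta)^N<\infty$. Thus \eqref{joint} is summable in $j$, and $e^{-j}\rho_jH_j^4\to0$ almost surely. The first bound in \eqref{crude} follows, since $R(J_j)\le(N-1)e^j+\rho_j$.
\end{proof}

We now choose the interval that will confine the walk at time $t$. For a finite interval $J\ni0$ and $\rho\geq0$, define
\begin{equation}\label{errdef}
\gamma_t:=\inf_{I\ni0}\Big(R(I)+\frac t{\mu(I)}\Big),\qquad
\Err_t(J,\rho):=\gamma_t\,c(J,J^c)+\frac{\rho\mu(J)}t\bigg(1+\sqrt{\frac{\gamma_t\mu(J)}t}\bigg),
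\end{equation}
where the infimum is over finite intervals.

\begin{proposition}\label{prop:choice}
Almost surely, $\inf_j\Err_t(J_j,\rho_j)\to0$ as $t\to\infty$.
\end{proposition}

\begin{proof}
Fix $\eps\in(0,1)$; the constants below do not depend on it. For large $t$, let $i$ be the largest integer with $e^i\ell_i\le t$, so that $i\to\infty$ with $t$. Taking $I=J_{i+1}$ in \eqref{errdef} and using \eqref{volume} and \eqref{crude} gives $\gamma_t\le Ce^i$. By \eqref{cut},
\begin{equation}\label{exit}
c(J_k,J_k^c)\le e^{-k}\big(\Lambda_{b_k^-}+\Lambda_{b_k^+}\big),
\end{equation}
which tends to zero as $k\to\infty$. Let $j$ be the smallest integer exceeding $i$ such that $e^ic(J_j,J_j^c)\le\eps$. The first term of $\Err_t(J_j,\rho_j)$ is then at most $C\eps$. We claim that
\begin{equation}\label{two}
e^{j-i}\le C\eps^{-1}H_j,\qquad \ell_j/\ell_i\le e^{j-i}H_j.
\end{equation}

The first bound is clear if $j=i+1$. Otherwise, the minimality of $j$ and \eqref{exit} give $\eps<e^{i-j+1}(\Lambda_{b_{j-1}^-}+\Lambda_{b_{j-1}^+})$. Each of $b^\pm_{j-1}$ is either $b_j^\pm$ or an inner edge of $J_j$ with resistance above $e^{j-1}$. So $\Lambda_{b^\pm_{j-1}}\le eH_j$, and the first bound follows.

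The second bound is clear if $J_i=J_j$. Otherwise, one of $b_i^\pm$ is an inner edge $y$ of $J_j$. It has $\|y\|\le\ell_i$ and $r_y>e^i$, so $H_j\geq e^{i-j}\ell_j/\ell_i$.

From \eqref{volume} and \eqref{two}, $e^i\mu(J_j)/t\le C\ell_j/\ell_i\le C\eps^{-1}H_j^2$. The second term of $\Err_t(J_j,\rho_j)$ is therefore at most
\[
e^{-j}\rho_j\cdot e^{j-i}\cdot C\big(\eps^{-1}H_j^2\big)^{3/2}\le C\eps^{-5/2}e^{-j}\rho_jH_j^4.
\]
This tends to zero by Proposition \ref{prop:moment}, and $\eps$ was arbitrary.
\end{proof}

\subsection{Exceptional scales}\label{23}

We now allow $N=\infty$. Fix integers $p,q\geq0$ with $1\le m:=p+q<N$, so that $\sum_jd_j^m=\infty$. For a positive integer $n$, consider the blocks of edges
\[
B_0:=[-n,n),\qquad B_k:=[kn,(k+1)n),\qquad B_{-k}:=[-(k+1)n,-kn),\qquad k\geq1.
\]
Given $u\geq1$, write $\tilde r_y:=\min\{r_y,u\}$.

\begin{definition}\label{def:good}
For $K\geq1$, the pair $(n,u)$ is \emph{$K$-good} if:
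\begin{itemize}
\item[(G1)] $r_y\le u$ for all $y\in B_{-q}\cup\dots\cup B_p$;
\item[(G2)] $\sum_{y\in B_k}\tilde r_y\geq u/K$ for all $k\in\{-q-1,\dots,p+1\}\setminus\{0\}$;
\item[(G3)] $\sum_y\Lambda_y\tilde r_y\le Ku$, where the sum is over $B_{-q-1}\cup\dots\cup B_{p+1}$.
\end{itemize}
\end{definition}

To find such pairs we use the following form of the second Borel--Cantelli lemma.

\begin{lemma}\label{lem:KS}
Let $E_j\subseteq A_j$ be events such that $\bP(A_j)\le C\bP(E_j)$ and $\sum_j\bP(E_j)=\infty$. Suppose that any two of the $A_j$ are either disjoint or independent. Then, with positive probability, infinitely many $E_j$ occur.
\end{lemma}

\begin{proof}
By the Kochen--Stone lemma \cite{KS}, the probability in question is at least
\[
\limsup_{k\to\infty}\frac{(\sum_{j\le k}\bP(E_j))^2}{\sum_{i,j\le k}\bP(E_i\cap E_j)}.
\]
For $i\ne j$ we have $\bP(E_i\cap E_j)\le\bP(A_i)\bP(A_j)\le C^2\bP(E_i)\bP(E_j)$.
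\end{proof}

\begin{proposition}\label{prop:good}
Almost surely, there is a $K$ for which there exist $K$-good pairs $(n,u)$ with $\min\{n,u\}$ arbitrarily large.
\end{proposition}

\begin{proof}
Changing finitely many resistances does not affect (G1) or (G2) for large $n$ and $u$, and it changes every $\Lambda_y\tilde r_y$ by a uniformly bounded factor. By Kolmogorov's zero-one law, it is enough to show that the event has positive probability.

Let $n_u:=u/\bE\tilde r_0$, which diverges with $u$, and let $n=n(u)$ be the power of $m+1$ in $[n_u,(m+1)n_u)$. Then $n\bF(u)\le m+1$. For $k\neq0$, the variable $S_k:=u^{-1}\sum_{y\in B_k}\tilde r_y$ has mean in $[1,m+1]$. Its summands are independent and lie in $[0,1]$, so its second moment is bounded. By the Paley--Zygmund inequality,
\begin{equation}\label{PZ}
\bP(S_k\geq1/2)\geq c_0.
\end{equation}

\emph{Case 1: $\bE[r_0;r_0\le u]\geq c_0\bE\tilde r_0$ along a sequence $u\to\infty$.} Along this sequence, (G1) has probability bounded below. Given (G1), the $S_k$ with $k\neq0$ are independent, with means bounded below and second moments bounded above. Applying the Paley--Zygmund inequality again, (G1) and (G2) hold together with probability at least $c_0$ for all large $K$. The sum in (G3) has mean at most $Cu$, so (G3) fails with probability at most $C/K$. For large $K$, each pair in the sequence is therefore $K$-good with probability at least $c_0/2$, and Fatou's lemma completes this case.

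\emph{Case 2: $\bE[r_0;r_0\le u]=o(\bE\tilde r_0)$.} Here $\bE\tilde r_0\sim u\bF(u)$, and
\[
\bP(u/e<r_0\le u)\le eu^{-1}\bE[r_0;r_0\le u]=o(\bF(u)).
\]
Taking $u=e^{j+1}$, we deduce that, for large $j$,
\[
n\bF(e^j)\asymp1,\qquad n\bP(e^j<r_0\le e^{j+1})\asymp d_j.
\]
Call the $m$ blocks $B_k$ with $-q\le k\le p$, $k\ne0$, \emph{active}. Let $A_j$ be the event that the largest resistance in each active block lies in $(e^j,e^{j+1}]$, so that $\bP(A_j)\le Cd_j^m$. Let $E_j$ be the event that $A_j$ occurs and $(n,u)$ is $K$-good.

Choose one edge from each active block and condition on their resistances, supposing these to lie in $(e^j,e^{j+1}]$. By \eqref{PZ} and $n\bF(e^j)\le C$, with conditional probability at least $c_0$ all other edges of $B_{-q}\cup\dots\cup B_p$ have resistance at most $e^j$, and $S_{-q-1},S_{p+1}\geq1/2$. By \eqref{Lmean}, the sum in (G3) has conditional mean at most $C(mu+n\bE\tilde r_0)\le Cu$. So for large $K$, all these properties and (G3) hold with conditional probability at least $c_0/2$, and together they imply $E_j$. Different choices of edges give disjoint events. Summing over the choices yields $\bP(E_j)\geq c_0d_j^m$.

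Let $j\neq j'$. If the corresponding values of $n$ agree, then $A_j$ and $A_{j'}$ are disjoint. If not, they differ by a factor of at least $m+1$. The active blocks of the smaller scale then lie in the block $B_0$ of the larger, so $A_j$ and $A_{j'}$ are independent. Lemma \ref{lem:KS} completes the proof.
\end{proof}

\section{Random walk estimates}\label{sec:rw}

The results of this section are deterministic. They hold for any symmetric conductances on $\Z$ with $c(y,y+1)>0$ and $\mu(x)=\sum_yc(x,y)<\infty$, where $R(I)$ is the sum of $c(y,y+1)^{-1}$ over the inner edges of $I$. We write $P_x$ for the law of the walk started from $x$, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$ for the inner product and norm of $L^2(\mu)$.

\subsection{Approximation by the shorted network}

\begin{proposition}\label{prop:short}
Let a finite interval $J\ni0$ be divided into cells $I_1,\dots,I_m$, and let $\rho:=\sum_kR(I_k)$. Then, for all $t>0$,
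\[
\dTV\left((\underline X_t,X_t,\overline X_t),\,Z_t\right)\le12m^2\,\Err_t(J,\rho),
\]
where $Z_t$ and $\Err_t$ are defined in \eqref{Zdef} and \eqref{errdef}.
\end{proposition}

\begin{proof}
Kill $Y$ at rate $c(I_k,J^c)/\mu(I_k)$ when it is in state $k$, and call the killing time $\tau$. Fix an interval $D$ with $0\in D\subseteq J$. We compare $X$, killed on leaving $D$, with the chain $Y^D$ obtained by killing $Y$ at time $\tau$ or as soon as it is in a cell not contained in $D$.

\emph{Step 1: resolvents.} Let $\mathcal H$ be the space of functions that vanish off $D$, with the inner product $\cE_t(f,f'):=\cE(f,f')+t^{-1}\langle f,f'\rangle$. Let $\hat{\mathcal H}$ be the subspace of functions that are constant on each cell; these vanish on every cell not contained in $D$. The restrictions of $\cE$ to the two spaces are the Dirichlet forms of the two killed chains. For $x\in D$, let $g_x\in\mathcal H$ and $\hat g_x\in\hat{\mathcal H}$ represent evaluation at $x$. Then $g(x,y):=g_x(y)$ and $\hat g(x,y):=\hat g_x(y)$ are the $t^{-1}$-resolvent densities of the two chains. We claim that
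\begin{equation}\label{kernel}
|g(x,y)-\hat g(x,y)|\le\rho\quad(x,y\in D),\qquad\hat g(0,0)\le g(0,0)\le\gamma_t.
\end{equation}

Since $\hat g_x$ is the orthogonal projection of $g_x$ onto $\hat{\mathcal H}$,
\[
g(x,y)-\hat g(x,y)=\cE_t(g_x-\hat g_x,\,g_y-\hat g_y).
\]
So $\hat g\le g$ on the diagonal, and by the Cauchy--Schwarz inequality it suffices to prove the first claim for $x=y$. Identify $D^c$ to a single ground vertex, and join each $z\in D$ to the ground by an additional conductance $\mu(z)/t$. Then $g(x,x)$ is the effective resistance from $x$ to the ground. The same resistance after every cell has been shorted is $\hat g(x,x)$; here a cell not contained in $D$ becomes part of the ground.

Consider the unit current from $x$ to the ground in the shorted network, taking it to be zero if $x$ has been grounded. It uses no edge within a cell and, being acyclic, sends at most one unit through any cell. Turn it into a unit flow in the original network by routing, within each cell, along the inner edges of that cell. In a cell not contained in $D$, we route to a site outside $D$. Each of these edges carries at most one unit, so the energy increases by at most $\rho$. Thomson's principle gives $g(x,x)\le\hat g(x,x)+\rho$.

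For the last claim, let $f\in\mathcal H$ and let $I\ni0$ be a finite interval. Some $y\in I$ has $f(y)^2\le\|f\|_2^2/\mu(I)$. Hence
\[
|f(0)|\le\sqrt{R(I)\cE(f)}+\|f\|_2/\sqrt{\mu(I)}\le\sqrt{R(I)+t/\mu(I)}\,\sqrt{\cE_t(f,f)}.
\]
As $g(0,0)=\sup_ff(0)^2/\cE_t(f,f)$, this proves \eqref{kernel}.

\emph{Step 2: transition densities.} For $y\in D$, define
\[
\mathsf p(y):=\frac{P_0(X_t=y,\ X_s\in D\text{ for all }s\le t)}{\mu(y)}.
\]
Let $\hat{\mathsf p}(y):=P(Y^D_t=k)/\mu(I_k)$ if $y\in I_k\subseteq D$, and $\hat{\mathsf p}(y):=0$ otherwise. Let $G$ and $\hat G$ be the operators on $L^2(D,\mu)$ with kernels $g/t$ and $\hat g/t$. They are symmetric, with spectrum in $[0,1]$. An eigenvalue $\kappa$ of the negative generator corresponds to the eigenvalue $s=(1+t\kappa)^{-1}$, and $e^{-t\kappa}=e^{1-1/s}$. Therefore
\[
\mathsf p=t^{-1}\psi(G)g_0,\qquad\hat{\mathsf p}=t^{-1}\psi(\hat G)\hat g_0,\qquad\text{where }\psi(s):=s^{-1}e^{1-1/s},\quad\psi(0):=0.
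\]
On $[0,1]$ we have $0\le\psi\le1$ and $|\psi'|\le3$.

If $f$ and $\hat f$ are eigenvectors of $G$ and $\hat G$, with eigenvalues $s$ and $\hat s$, then $\langle f,(\psi(G)-\psi(\hat G))\hat f\rangle=(\psi(s)-\psi(\hat s))\langle f,\hat f\rangle$. Summing squares over orthonormal eigenbases gives the classical Lipschitz bound in Hilbert--Schmidt norm. With \eqref{kernel}, it yields
\[
\|\psi(G)-\psi(\hat G)\|_{\mathrm{HS}}\le3\|G-\hat G\|_{\mathrm{HS}}\le3\rho\mu(J)/t.
\]
Also by \eqref{kernel}, $\|g_0-\hat g_0\|_2\le\rho\mu(J)^{1/2}$ and $\|\hat g_0\|_2^2\le t\cE_t(\hat g_0,\hat g_0)\le t\gamma_t$. Writing
\[
t(\mathsf p-\hat{\mathsf p})=\psi(G)(g_0-\hat g_0)+(\psi(G)-\psi(\hat G))\hat g_0,
\]
we conclude that
\begin{equation}\label{L1}
\sum_{y\in D}|\mathsf p(y)-\hat{\mathsf p}(y)|\mu(y)\le\mu(J)^{1/2}\|\mathsf p-\hat{\mathsf p}\|_2\le\frac{\rho\mu(J)}t\bigg(1+3\sqrt{\frac{\gamma_t\mu(J)}t}\bigg)=:\delta.
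\end{equation}

\emph{Step 3: conclusion.} Taking $D=J$ and using $\hat g(0,y)\le\hat g(0,0)$, we obtain
\[
P(\tau\le t)\le e\,E\,e^{-\tau/t}=e\sum_{y\in J}\hat g(0,y)c(y,J^c)\le e\gamma_tc(J,J^c).
\]
Let $\nu$ be the law of $(\underline X_t,X_t,\overline X_t)$, and let $\hat\nu:=P(Z_t\in\cdot\,,\ \tau>t)$. For $D=\{a,\dots,b\}$, these measures give the set $[a,\infty)\times\{y\}\times(-\infty,b]$ mass $\mathsf p(y)\mu(y)$ and $\hat{\mathsf p}(y)\mu(y)$, respectively. Both masses vanish if $a>0$ or $b<0$. By \eqref{L1} and inclusion-exclusion,
\[
\sum_y|\nu(a,y,b)-\hat\nu(a,y,b)|\le4\delta,\qquad a,b\in J.
\]
Since $\hat\nu$ charges at most $m^2$ pairs $(a,b)$, the total variation distance is at most
\[
P(\tau\le t)+\sum_{a,y,b}\big(\hat\nu(a,y,b)-\nu(a,y,b)\big)_+\le e\gamma_tc(J,J^c)+4m^2\delta.\qedhere
\]
\end{proof}

\subsection{Exploring an interval without leaving a larger one}

\begin{proposition}\label{prop:lower}
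For every $M\geq1$ there are $T_M,c_M>0$ with the following property. Let $I\subseteq D$ be finite intervals with $0\in I$, and let $n,u>0$ satisfy
\[
R(D)\le Mu,\qquad n/M\le\mu(I)\le\mu(D)\le Mn.
\]
Suppose that some function $\eta$, equal to $1$ on $I$ and to $0$ off $D$, has $\cE(\eta)\le M/u$. Then, with $P_0$-probability at least $c_M$, during $[0,T_Mnu]$ the walk visits both endpoints of $I$ and does not leave $D$.
\end{proposition}

\begin{proof}
Constants in this proof depend only on $M$. Let $\tau$ be the exit time from $D$, and let $g$ now denote the Green density of the walk killed at $\tau$. Fix $z\in I$ and put $h:=g(z,\cdot)$. This function is positive on $D$, is maximal at $z$, and satisfies $\cE(h,f)=f(z)$ whenever $f$ vanishes off $D$. In particular, $\cE(h,\eta^2/h)\geq0$, where $\eta^2/h:=0$ off $D$. For $x,y\in D$,
\[
(h(x)-h(y))\Big(\frac{\eta(x)^2}{h(x)}-\frac{\eta(y)^2}{h(y)}\Big)=(\eta(x)-\eta(y))^2-\bigg(\eta(x)\sqrt{\frac{h(y)}{h(x)}}-\eta(y)\sqrt{\frac{h(x)}{h(y)}}\bigg)^2.
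\]
A pair with $x\in D$ and $y\notin D$ contributes just $(\eta(x)-\eta(y))^2$. Since $|a^{1/2}-a^{-1/2}|\geq|\log a|$, it follows that
\[
\sum_{y\text{ inner edge of }I}c(y,y+1)(\nabla\log h(y))^2\le\cE(\eta).
\]
By the Cauchy--Schwarz inequality and $R(I)\cE(\eta)\le M^2$, we get
\begin{equation}\label{harnack}
h(x)\geq e^{-M}h(z),\qquad x\in I.
\end{equation}

Let $\sigma_z$ be the hitting time of $z$, and let $x\in I$. Then $P_x(\sigma_z<\tau)=h(x)/h(z)\geq e^{-M}$. The Green density of the walk killed at $\min\{\sigma_z,\tau\}$ is at most $R(D)$, so $E_x\min\{\sigma_z,\tau\}\le M^2nu$. With $T_M:=4M^2e^M$ and $t:=T_Mnu$, Markov's inequality gives
\begin{equation}\label{hit}
P_x(\sigma_z\le t/2,\ \sigma_z<\tau)\geq e^{-M}/2.
\end{equation}

We next bound $P_z(\tau>t)$ from below. First, $h(z)\geq1/\cE(\eta)\geq u/M$. Second, \eqref{harnack} gives $\|h\|_2^2\geq c_0nh(z)^2$. Third, let $\kappa_1\le\kappa_2\le\cdots$ be the Dirichlet eigenvalues on $D$, with orthonormal eigenfunctions $\varphi_i$. The triangle inequality for effective resistance gives $g(y,y)\le h(z)+R(D)\le Ch(z)$, and so
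\[
\kappa_1^{-1}\le\sum_{y\in D}g(y,y)\mu(y)\le Cnh(z).
\]
Now $\langle h,\varphi_i\rangle=\varphi_i(z)/\kappa_i$ and $\cE(h)=h(z)$. Using Jensen's inequality in the last step,
\begin{align*}
h(z)P_z(\tau>t)&\geq E_z[h(X_t);\tau>t]=\sum_i\kappa_ie^{-\kappa_it}\langle h,\varphi_i\rangle^2\\
&\geq\kappa_1\sum_ie^{-\kappa_it}\langle h,\varphi_i\rangle^2\geq\kappa_1\|h\|_2^2\exp\left(-th(z)/\|h\|_2^2\right).
\end{align*}
By the three bounds above, $P_z(\tau>t)\geq c_0$. To finish, use the strong Markov property: apply \eqref{hit} to reach one endpoint of $I$, apply it again to reach the other, and then require survival for a further time $t$.
\end{proof}

\section{Proof of main results}\label{sec:proof}

\subsection{The number of localisation sites}

\begin{proof}[Proof of Theorem \ref{thm:chain}]
Let $j(t)$ be the least $j\geq0$ for which $\Err_t(J_j,\rho_j)$ is within $1/t$ of its infimum over $j$. Cut $J_{j(t)}$ at the $N-1$ inner edges of largest resistance, breaking ties from the left, or at all inner edges if there are fewer. This gives at most $N$ cells, with $\sum_kR(I_k)=\rho_{j(t)}$. The result follows from Propositions \ref{prop:choice} and \ref{prop:short}.
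\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The last coordinate of $Z_t$ is the right endpoint of a cell. So Theorem \ref{thm:chain} gives (a), on taking $\Gamma_t$ to be the set of these endpoints, enlarged if necessary. If $0$ lies in the $k$-th cell, then the first and last coordinates of $Z_t$ jointly take at most $k(N+1-k)\le\lfloor(N+1)^2/4\rfloor$ values. This is the upper bound in (c).

For the lower bounds, fix $p,q$ as in Subsection \ref{23}, and let $(n,u)$ be one of the $K$-good pairs given by Proposition \ref{prop:good}. Let $0\le a\le p$ and $0\le b\le q$, and set $I:=\{-(b+1)n,\dots,(a+1)n\}$. Moving outwards through $B_{a+1}$, let $y^+$ be the first edge at which the running sum of the $\tilde r_y$ is at least $u/K$. It exists by (G2). Define $y^-\in B_{-b-1}$ in the same way, and let $D:=\{y^-+1,\dots,y^+\}$.

Every inner edge of $D$ has $r_y=\tilde r_y$, by (G1) and the choice of $y^\pm$. So (G3) gives $R(D)\le Ku$. Let $\eta$ equal $1$ on $I$ and decrease to $0$ over the edges from $I$ up to and including $y^\pm$, with decrements proportional to $\tilde r_y$ on each side. These decrements are at most $K\tilde r_y/u$, so \eqref{cut} and (G3) give $\cE(\eta)\le K^3/u$. In view of \eqref{volume}, Proposition \ref{prop:lower} applies with a constant $M$ that does not depend on $n,u,a,b$. Thus, at the time $t=T_Mnu$,
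\[
P_\omega\Big(\overline X_t\in[(a+1)n,(a+2)n),\ -\underline X_t\in[(b+1)n,(b+2)n)\Big)\geq c_M
\]
for all $0\le a\le p$ and $0\le b\le q$. This happens at arbitrarily large times $t$.

With $(p,q)=(m,0)$, we obtain $m+1$ disjoint intervals, each containing $\overline X_t$ with probability at least $c_M$. A set of $m$ sites misses one of them, which proves (b). For the pair $(\underline X_t,\overline X_t)$ we obtain $(p+1)(q+1)$ disjoint boxes. If $N<\infty$, this number is $\lfloor(N+1)^2/4\rfloor$ when $p+q=N-1$ and $|p-q|\le1$. If $N=\infty$, it is arbitrarily large. This completes the proof of (c).
\end{proof}

\subsection{Limiting mass profiles}

\begin{proof}[Proof of Theorem \ref{thm:profile}]
The idea is to find scales at which the cells grow so quickly that $Y$ is nearly a pure birth chain. Fix rational $a_1,\dots,a_{N-1}>0$ and $\eps\in\{1/4,1/5,\dots\}$. Let $Q:=2\eps^{-N}$ and $u:=e^j$, and let $n$ be the power of $Q$ in $[1/\bF(u),Q/\bF(u))$. In this proof we use the blocks
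\[
B_0:=[-2n,-n),\qquad B_k:=[\eps^{-k}n,(1+\eps)\eps^{-k}n),\quad1\le k\le N.
\]
Let $E_j$ be the event that there are edges $y_k\in B_k$, $0\le k\le N$, such that:
\begin{itemize}
\item[(i)] $a_k\eps^{-k}r_{y_k}/u\in[1,1+\eps]$ for $1\le k<N$, and $r_{y_0},r_{y_N}>ju$;
\item[(ii)] the other resistances in $[-2n,Qn)$ sum to at most $Ku/j$;
\item[(iii)] $\Lambda_{y_k}\le K$ and $\xi_{y_k\pm1}\geq1$ for all $k$.
\end{itemize}

We first show that, almost surely, $E_j$ occurs infinitely often for some $K$. This is a tail event, as in the proof of Proposition \ref{prop:good}. Note that $\bF(ju)\sim\bF(u/j^2)\sim\bF(u)$. For given $(y_k)$, the probability of (i) is of order $d_j^{N-1}n^{-N-1}$. Condition on the $r_{y_k}$. With probability at least $c_0$, all the other resistances in $[-2n,Qn)$ are at most $u/j^2$ and all $\xi_{y_k\pm1}\geq1$. The sum of those resistances, each truncated at $u/j^2$, has mean at most $Cu/j^2$ by Karamata's theorem. Each $\Lambda_{y_k}$ has bounded mean by \eqref{Lmean}. Hence, for large $K$, (ii) and (iii) hold with conditional probability at least $c_0/2$. For large $j$, different choices of $(y_k)$ give disjoint events, and so $\bP(E_j)\geq c_0d_j^{N-1}$. This is not summable.

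Let $A_j$ be the event that, for each $1\le k<N$, the largest resistance in $B_k$ lies in the range prescribed in (i). For large $j$ we have $E_j\subseteq A_j$ and $\bP(A_j)\le Cd_j^{N-1}$. Two such events are disjoint if their values of $n$ agree, because $1+\eps<e$. Otherwise they involve disjoint sets of edges, and are independent. Lemma \ref{lem:KS} and the zero-one law now prove the claim.

Let $j\to\infty$ along the indices for which $E_j$ occurs. Take $t:=\bar\mu nu$ and the cells $I_k:=\{y_{k-1}+1,\dots,y_k\}$, $1\le k\le N$, with union $J$. Then
\[
\rho\le Ku/j,\qquad\mu(J)\le Cn,\qquad\gamma_t\le R(I_1)+t/\mu(I_1)\le Cu,\qquad c(J,J^c)\le2K/(ju).
\]
So the bound in Proposition \ref{prop:short} tends to zero.

It remains to compute the rates of $Y$; implied constants in $O(\eps)$ depend only on the $a_k$. By the ergodic theorem, $\mu(I_k)=\bar\mu n\eps^{-k}(1+O(\eps)+o(1))$. For $s\geq1$,
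\[
(\xi+s)^\alpha-s^\alpha\geq(\xi+1)^\alpha-1\geq\xi^\alpha+\alpha\xi^{\alpha-1}-1.
\]
By (iii), the long edges passing over $y_k$ therefore have total conductance at most $Kr_{y_k}^{-1}\exp(1-\alpha\xi_{y_k}^{\alpha-1})=o(1/u)$. Using (i), after multiplication by $t$ the rate of $Y$ from $k$ to $k+1$ is $a_k+O(\eps)+o(1)$, and every other rate is $O(\eps)+o(1)$. Consequently, the vector $(P_\omega(\overline X_t=y_k))_{k=1}^N$ is within $O(\eps)+o(1)$ of the law at time $1$ of the pure birth chain on $\{1,\dots,N\}$ with rates $a_1,\dots,a_{N-1}$, started from $1$.

The probability that this chain has passed $k$ at time $1$ depends only on $a_1,\dots,a_k$. As $a_k$ varies over $(0,\infty)$, it increases continuously from $0$ to the probability that the chain has reached $k$. Choosing the $a_k$ in turn, we can thus obtain any strictly positive probability vector, and rational rates give a dense set of vectors. A diagonal argument over the countably many $(a_k)$ and $\eps$ proves the first assertion. For the second, the uniform vector shows that the lower limit is at most $m/N$, and Theorem \ref{thm:main}(a) shows that it is at least $m/N$.
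\end{proof}

\subsection{Weak drift}

\begin{proof}[Proof of Theorem \ref{thm:drift}(a)]
We start with two almost-sure bounds on the environment. Choose $\beta'\in(\beta,\alpha-1-\alpha/N)$. For a large integer $k$, put $x:=k^{1/\alpha}$ and $\theta:=x^{-\beta'}$. Since $x^\alpha-v^\alpha\geq x^{\alpha-1}(x-v)$ for $0\le v\le x$,
\[
\eps_k(\theta)=\int_0^xe^{-\theta(x^\alpha-v^\alpha)+x-v}\,dv\le\frac1{\theta x^{\alpha-1}-1}\le2k^{-(\alpha-1-\beta')/\alpha}.
\]
As $N(\alpha-1-\beta')>\alpha$, the bounds \eqref{plain} are summable for this choice of $\theta$. Hence, almost surely for large $k$, we have $(e^{-k}\rho_k)^\theta\le1/e$. Together with the Borel--Cantelli lemma applied to the geometric variables $b_k^++1$ and $-b_k^-$, this gives, for large $k$,
\begin{equation}\label{quant}
\rho_k\le\exp\big(k-k^{\beta'/\alpha}\big),\qquad k^{-2}\le\ell_k\bF(e^k)\le5\log k.
\end{equation}

All the following estimates are uniform in $s\in[1/T,T]$. Let $i:=\lceil\log u\rceil$. Then $i\sim j\sim(\log n)^\alpha$, and
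\begin{equation}\label{Lshift}
L(w)=ns\left(1+O\big((\log n)^{\beta+1-\alpha}\big)\right)\qquad\text{for }|\log(w/u)|\le\Delta+1.
\end{equation}
Since $\beta'>\beta$, \eqref{quant} gives $\rho_j\le ue^{-\Delta}$ for large $n$. So at most $N-1$ inner edges of $J_j$ are cut, and the resistances $r_y$ of the uncut ones sum to at most $Nue^{-\Delta}$.

Write $\lesssim$ for an inequality that holds up to a factor $(\log n)^C$. By \eqref{quant} and \eqref{Lshift},
\[
n\lesssim\ell_i\le\ell_j\le Cn\log\log n.
\]
The law of large numbers then gives $|\omega_x|\le Cn\log\log n$ on $J_j$. Consequently,
\[
c(x,y)\lesssim c^{(n)}(x,y)\lesssim c(x,y)\qquad\text{if }x\in J_j,\text{ and either }y\in J_j\text{ or }|\omega_x-\omega_y|\le n.
\]
For all other pairs with $x\in J_j$, we have $c^{(n)}(x,y)\lesssim e^{-|\omega_x-\omega_y|/2}$. By the law of large numbers again, these pairs have total conductance at most $e^{-n/4}\le e^{-j}$.

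We mark quantities computed from $c^{(n)}$ with the superscript $(n)$. From the above, \eqref{volume}, \eqref{crude} and \eqref{exit},
\[
\sum_kR^{(n)}(I_k)\lesssim ue^{-\Delta},\qquad\mu^{(n)}(J_j)\lesssim n,\qquad c^{(n)}(J_j,J_j^c)\lesssim e^{-j}\le u^{-1}e^{-\Delta}.
\]
Summing the conductances of the inner edges of $J_i$, and applying the law of large numbers to $(r_y^{-1})$, gives $n\lesssim\mu^{(n)}(J_i)$. Therefore
\[
\gamma^{(n)}_t\le R^{(n)}(J_i)+t/\mu^{(n)}(J_i)\lesssim u.
\]
As $t=nu$, the bound in Proposition \ref{prop:short} is at most $(\log n)^Ce^{-\Delta}$, which is less than $e^{-\Delta/2}$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:drift}(b)]
Apply part (a) with $\beta$ so small that $\beta<\alpha-1-\zeta$. The last coordinate of $Z_t$ lies between $b^+(ue^{-\Delta})$ and $b^+(e^j)$. By \eqref{Lshift}, for large $n$ and each $s\in[1/T,T]$, with $P_\omega^{(n)}$-probability at least $1-e^{-\Delta/2}$ we thus have
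\[
b^+\big(L^{-1}(ns-n\delta_n/2)\big)\le\overline X_{nL^{-1}(ns)}\le b^+\big(L^{-1}(ns+n\delta_n/2)\big).
\]
Take a union bound over a grid in $[1/T,T]$ that contains both endpoints, has mesh at most $\delta_n/2$, and has $O(1/\delta_n)$ points. The total error is $O(\delta_n^{-1}e^{-\Delta/2})$, which tends to zero. All three terms are non-decreasing in $s$, so the stated inequalities follow on the whole interval. The argument for $\underline X$ is the same.
\end{proof}

\end{document}
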